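\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SD}{\mathfrak{S}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Uniqueness of surface diagrams without a homotopy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A surface diagram presents a closed oriented smooth 4-manifold, together with a map to the 2-sphere, by a cyclic sequence of curves in a surface. Williams proved that the diagrams of homotopic maps are related by four moves, and left open how the diagrams of non-homotopic maps are related. We answer this question with one further explicit move, called doubling: two diagrams present the same oriented 4-manifold if and only if their doubles are related by the four moves of Williams. Doubling turns a diagram of genus $g$ into a diagram of a null-homotopic map, of genus $2g$, and this genus is optimal. A second new move, which adds a single handle, suffices exactly when the fibers of the two maps are homologous.
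\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Every smooth, closed, connected, oriented 4-manifold can be presented by a \emph{surface diagram}, a cyclic sequence of curves in a closed surface \cite{W1}. The curves are the vanishing cycles of a map from the manifold to $S^2$. Williams \cite{W2} proved that the diagrams of two homotopic maps are related by four moves: stabilization, handleslide, multislide and shift. We call these the \emph{Williams moves}. They come from homotopies, so in general they do not relate all diagrams of a given manifold. The introduction of \cite{W2} poses the problem of relating diagrams from different homotopy classes, and this paper solves that problem.

Section \ref{moves} defines two new moves, \emph{doubling} and \emph{Hopf stabilization}, by formulas for the new curves. Section \ref{proof} proves the following theorem, in which the \emph{fiber class} of a diagram is the homology class of a regular fiber of its map.

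\begin{thm}\label{T}
Let $\SD_0,\SD_1$ be surface diagrams of the closed oriented 4-manifolds $M_0,M_1$.
\begin{enumerate}
\item[(a)] The following are equivalent.
\begin{enumerate}
\item[(1)] There is an orientation-preserving diffeomorphism $M_0\to M_1$.
\item[(2)] $\SD_0$ and $\SD_1$ are related by a finite sequence of Williams moves, doublings, and their inverses.
\item[(3)] Any double of $\SD_0$ is related to any double of $\SD_1$ by a finite sequence of Williams moves and their inverses.
\end{enumerate}
\item[(b)] There is an orientation-preserving diffeomorphism $M_0\to M_1$ matching the fiber classes if and only if $\SD_0$ and $\SD_1$ are related by a finite sequence of Williams moves, Hopf stabilizations, and their inverses.
\end{enumerate}
\end{thm}

Thus oriented diffeomorphism types of closed 4-manifolds correspond bijectively to surface diagrams modulo five moves. Moreover, any quantity preserved by the Williams moves becomes a diffeomorphism invariant when it is evaluated on a double.

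The double of a diagram of genus $g$ with $k$ curves has genus $2g$ and $k+4g$ curves, and its map is null-homotopic. For every $g$ there is a manifold for which no smaller genus is possible (Proposition \ref{bound}). The rest of this section reviews earlier work, fixes definitions, and outlines the proof.

\subsection{Background}
The maps in question are the \emph{simplified purely wrinkled fibrations} (SPWFs) of \cite{W1}. An SPWF is a map $M\to S^2$ with connected fibers whose critical set is one circle of indefinite folds and cusps, on which the map is injective. The study of such maps began with the broken Lefschetz fibrations of Auroux, Donaldson and Katzarkov \cite{ADK}, and their homotopies were analyzed in \cite{L,W1,GK}. We use the uniqueness theorem of Williams in the following form.

\begin{thm}[{\cite[Theorem 1.1 and Section 2]{W2}}]\label{williams}
The surface diagrams of two homotopic SPWFs $M\to S^2$ are related by a finite sequence of Williams moves and their inverses. Conversely, each Williams move is induced by a homotopy of the map.
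\end{thm}

We do not reprove this theorem. It enters only in the final proof of Section \ref{last}, and we need no formulas for its four moves. Such formulas are due to Hayano \cite{H1} and Behrens and Hayano \cite{BH}; see also \cite{W4}. The refinements in \cite{W3} again concern a fixed homotopy class. Behrens and Hayano \cite{BH} also gave diagrams of $S^4$ and of $S^1\times S^3$ that are not related to the earlier ones of \cite{H1} by Williams moves, so some new move is needed. The set $[M,S^2]$ is described by Kirby, Melvin and Teichner \cite{KMT}.

For maps, as opposed to diagrams, it is known how to leave a homotopy class. The projection move of \cite{W1} replaces a map by a null-homotopic one. Baykur and Saeki \cite{BS} gave algorithms that turn a simplified broken Lefschetz fibration into a trisection and a trisection back into a fibration, and Hayano \cite{H2} followed the vanishing cycles through the first of these. We take from these works the idea of folding the base sphere onto a disk, and then removing the resulting definite fold by means of the genus one fibration on $S^4$ from \cite{ADK}. What is new is a surface diagram for the outcome, given by a closed formula in optimal genus, along with part (b) of Theorem \ref{T}.

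\subsection{Surface diagrams}\label{diagrams}
Everything is smooth; corners are rounded and collars are added without comment. Curves are simple and closed, and two curves \emph{meet once} if they intersect transversely in one point. The Dehn twist about $u$ is $t_u$, and maps are composed from right to left. For a curve $u$ in a closed oriented surface $\Sigma$, the surface $\Sigma_u$ is obtained by replacing an annular neighborhood $D^1\times S^1$ of $u$, its \emph{tube}, by two disks, its \emph{scars}.

A \emph{marked bundle} is a 3-manifold fibered over $S^1$, with an identification, up to isotopy, of the fiber over the base point with a closed connected surface $F$ of genus at least 2. Two marked bundles with the same monodromy in $\Mod(F)$ are isomorphic. The isomorphism is unique up to isotopy, because the identity component of the diffeomorphism group of $F$ is contractible \cite{EE}. Marked bundles are always glued by this isomorphism.

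A \emph{circuit} in a closed connected oriented surface $\Sigma$ of genus $g\geq3$ is a sequence $\Gamma=(c_1,\ldots,c_k)$ of curves, $k\geq2$, such that $c_i$ meets $c_{i+1}$ once for each $i\in\Z/k\Z$. We always write $c=c_1$. Let $X(\Sigma;\Gamma)$ be obtained from $\Sigma\times D^2$ by attaching 2-handles along $c_1,\ldots,c_k$, placed in counter-clockwise order in distinct fibers of $\Sigma\times S^1$ and given the fiber framing.

The boundary of $X(\Sigma;\Gamma)$ is a cyclic union of pieces $\Pi(c_i,c_{i+1})$. Here $\Pi(u,v)$ is $\Sigma\times I$ with 3-dimensional 2-handles attached along $u$ at the bottom and along $v$ at the top. If $u$ meets $v$ once, then $\Pi(u,v)$ is a product cobordism from $\Sigma_u$ to $\Sigma_v$, and the product structure may be taken to be the obvious one away from $u\cup v$. So $\partial X(\Sigma;\Gamma)$ is a marked bundle with fiber $\Sigma_c$. Its monodromy is induced by the mapping class
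\begin{equation}\label{mon}
(t_{c_k}t_{c_1})\cdots(t_{c_2}t_{c_3})(t_{c_1}t_{c_2}),
\end{equation}
which preserves $c$.

\begin{df}
A \emph{surface diagram} is a circuit $\SD=(\Sigma;\Gamma)$ with trivial monodromy, taken up to orientation-preserving diffeomorphism, isotopy of individual curves, and cyclic relabeling. It presents the manifold
\[M(\SD)=X(\Sigma;\Gamma)\cup(\Sigma_c\times D^2).\]
\end{df}

This agrees with the definition by vanishing cycles, by the following result of Behrens.

\begin{thm}[{\cite[Sections 3 and 4]{Be}}]\label{behrens}
The manifold $M(\SD)$ carries an SPWF $f_\SD$ with vanishing cycles $\Gamma$. It maps $X(\Sigma;\Gamma)$ and $\Sigma_c\times D^2$ to complementary disks, is the projection on $\Sigma_c\times D^2$, and is the bundle projection on the common boundary. Every SPWF with cusps whose higher fiber genus is at least 3 is equivalent, by orientation-preserving diffeomorphisms of source and target, to $f_\SD$ for its diagram $\SD$.
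\end{thm}

Diagrams with fewer than two curves are also allowed in \cite{W2}. One stabilization turns such a diagram into a circuit, so nothing is lost by excluding them.

\subsection{Overview of the argument}
Both new moves enlarge the surface and then append pairs of curves to the circuit. Section \ref{insertion} identifies the cobordism that is added to $X(\Sigma;\Gamma)$ by one such pair. Section \ref{trading} shows that this cobordism can be traded for a round 1-handle, on either of its two sides. Repeated trades reduce the manifold of the new diagram to the old $X(\Sigma;\Gamma)$, some product pieces, and a copy of $T^2\times D^2$ glued with a twist. The twist can be undone by a diffeomorphism, so the manifold is unchanged. All the cobordisms involved map to $S^1$, which lets us read off the homotopy class. For a double this class is trivial, and Theorem \ref{williams} applies to any two doubles.

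\section{Moves and model cobordisms}\label{moves}

\subsection{Insertion}\label{insertion}
\subsubsection{Inserting a pair of curves}
Let $d$ be a curve in a closed surface $F$, and let $p\co S^0\times D^2\to F_d$ parameterize its scars. A \emph{drag} of $d$ is an isotopy $\phi_t$ of $F_d$, $t\in[0,1]$, such that $\phi_0=\id$ and $\phi_1$ is the identity near the scars. The map $\phi_1$ induces a diffeomorphism $\phi$ of $F$ which is the identity near $d$.

Suppose $F=\Sigma_c$ and $d$ misses the scars of $c$. We call the drag \emph{admissible} if every $\phi_t$ is the identity near the scars of $c$. Then $\phi$ can also be regarded as a diffeomorphism of $\Sigma$ which is the identity near $c\cup d$.

\begin{df}
Let $\Gamma$ be a circuit with first curve $c$ and last curve $x$. Let $d$ be a curve that is disjoint from $c$ and meets $x$ once, and let $\phi_t$ be an admissible drag of $d$. The circuit $\Gamma'=(\Gamma,d,\phi(x))$ is obtained from $\Gamma$ by \emph{insertion}.
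\end{df}

An insertion generally changes the monodromy, so it is not itself a move on surface diagrams. It is modeled on the curves that appear in Hayano's formula \cite[Section 6]{H1} for the flip-and-slip homotopy of Baykur \cite{B}.

\subsubsection{Insertion cobordism}
Let $Y$ be a marked bundle with fiber $F$ and monodromy $\mu$, and let $\phi_t$ be a drag of $d\subset F$. Let $J=[0,1]$ be a short arc of $S^1$ ending at the base point. Identify the part of $Y$ over $J$ with $F\times J$, so that $F\times\{1\}$ is the marked fiber.

Attach a 2-handle $h=J\times D^1\times D^2$ to $Y\times I$ along the product of $J$ with the tube of $d$. This performs fiber-framed surgery on $d$, and it replaces $F\times J$ by
\[L=(F_d\times J)\cup(\partial J\times D^1\times D^2),\]
which is $F_d\times J$ with a 1-handle attached to the scars at each end. Let $K_\phi\subset L$ be the framed knot whose tubular neighborhood $\partial(J\times D^1)\times D^2$ consists of these two 1-handles and the two strands
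\[(t,z)\mapsto(\phi_tp(z),t),\qquad (t,z)\in J\times(S^0\times D^2).\]
For the constant drag this knot is the belt circle of $h$, which we call $K_0$. Attach a second 2-handle $h'=J\times D^1\times D^2$ along $K_\phi$, and set
\[E(Y,\phi_t)=(Y\times I)\cup h\cup h'.\]

The new boundary component $Y^\phi$ is again a marked bundle. Its fiber over $t\in J$ is $F_d$ with a tube attached along $\phi_tp$, and its monodromy is $\phi\mu$. The projections of $Y$ and $Y^\phi$ extend to a map $E(Y,\phi_t)\to S^1$, given on both handles by the $J$ coordinate. Moving $d$ and the drag by an isotopy of $F$ does not change this cobordism of marked bundles.

\begin{lemma}\label{insertlem}
Let $\Gamma'=(\Gamma,d,\phi(x))$ be obtained by insertion, and let $Y=\partial X(\Sigma;\Gamma)$. Then
\[X(\Sigma;\Gamma')\cong X(\Sigma;\Gamma)\cup E(Y,\phi_t),\]
by a diffeomorphism that restricts on the boundary to an isomorphism of marked bundles.
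\end{lemma}
\begin{proof}
Put $F=\Sigma_c$. Write the piece $\Pi=\Pi(x,c)$ of $Y$ as $\Sigma\times[0,3]$ with 2-handles along $x\times\{0\}$ and $c\times\{3\}$. The two new 4-dimensional handles are attached along $d\times\{1\}$ and $\phi(x)\times\{2\}$, with the fiber framing. The annulus $d\times[1,3]$ joins the first of these curves to $d\subset F$. By shrinking this annulus along itself, we can choose an identification $\Pi=F\times J$ in which it is vertical. The first handle is then $h$, and surgery turns $\Pi$ into $L$. We must show that the framed knot $\phi(x)\times\{2\}$ is isotopic in $L$ to $K_\phi$.

Consider first $x\times\{2\}$. In $\Pi$ it bounds the disk formed by $x\times[0,2]$ and the core of the lower 2-handle. This disk induces the fiber framing and meets $d\times\{1\}$ once. So $x\times\{2\}$ is isotopic to a 0-framed meridian of $d\times\{1\}$, and hence to $K_0$ in $L$.

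The curve $d\subset F$ bounds a disk $\Delta\subset L$, the union of $d\times[1,3]$ and a surgery disk. A regular neighborhood of $F\cup\Delta$ has the form
\[\Omega=(F_d\times[\tfrac12,1])\cup(\text{1-handle on the scars of $d$ at the top}),\]
and such a parameterized neighborhood is unique up to isotopy fixing $F$. Choose $r\co[0,1]\to[0,1]$ equal to $0$ near $[0,\frac12]$ and equal to $1$ near $1$. Define a diffeomorphism $\Theta$ of $L$ by
\[\Theta(y,t)=(\phi_{r(t)}(y),t)\quad\text{on }F_d\times[\tfrac12,1],\]
and by the identity elsewhere. Taking $\Omega$ to be the upper half of $L$ in the definition of $K_\phi$ shows that $\Theta(K_0)$ is isotopic to $K_\phi$. It remains to show that $\Theta(x\times\{2\})$ is isotopic to $\phi(x)\times\{2\}$.

Both knots lie in the part $\Lambda=\Pi(d,c)$ of $L$ above the surgery. Since $c$ and $d$ are disjoint, $\Lambda$ is $F_d\times[0,1]$ with a 1-handle on the scars of $c$ at the bottom and a 1-handle on the scars of $d$ at the top. This identification is the obvious one away from $c\cup d$, and the upper half of $\Lambda$ is again a copy of $\Omega$. For $s\in[0,1]$ put
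\[\Theta_s(y,t)=(\phi_{1-s+sr(t)}(y),t).\]
At $t=1$ this map fixes the scars of $d$. At $t=0$ it fixes the scars of $c$, because the drag is admissible. So it extends by the identity over both 1-handles. We have $\Theta_0=\phi\times\id$ and $\Theta_1=\Theta|_\Lambda$, so $\Theta_s(x\times\{2\})$ is the required isotopy of framed knots.

All these isotopies take place in the interior of $L$, so the boundary fibrations agree outside the part that replaces $\Pi$. That part is a product $F\times I$ for both fibrations. Any diffeomorphism of $F\times I$ preserving each end is isotopic, relative to the boundary, to a level-preserving one \cite[Lemma 3.5]{Wa}. This gives the last assertion.
\end{proof}

\subsection{Doubling}\label{doubling}
\subsubsection{The correction}\label{correction}
Let $\SD=(\Sigma;c_1,\ldots,c_k)$ be a surface diagram of genus $g$. Let $e$ be a close parallel copy of $c$, so that $e$ meets $c_k$ once. In the thin annulus between $c$ and $e$, choose a disk $D$ missing all the $c_i$, and let $P=\Sigma_c\setminus\operatorname{int}D$. In $\Sigma_c$ the curve $e$ bounds a disk $D^+$ containing $D$ and one scar of $c$.

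The product \eqref{mon} fixes $D$. It therefore defines an element $\mu\in\Mod(P)$, where isotopies fix $\partial P$, and $\mu$ becomes trivial in $\Mod(\Sigma_c)$.

\begin{df}
A \emph{correction} is an isotopy $\phi_t$ of $\Sigma_c$, starting at the identity, with the following two properties. Every $\phi_t$ is the identity near the scar of $c$ outside $D^+$. The map $\phi_1$ is the identity near $D^+$ and represents $\mu^{-1}\in\Mod(P)$.
\end{df}

Corrections exist. By the Birman exact sequence \cite[Section 4.2]{FM}, $\mu^{-1}$ is obtained by pushing $D$ around a framed loop in $\Sigma_c$. Choose the loop to miss the outer scar, and push $D^+$ around it. If $\mu=1$, the constant isotopy is a correction.

In any connected sum $\Sigma\#S$ formed along $D$, a correction extended by the identity of $S$ is an admissible drag of $e$. We write $\phi$ for the diffeomorphism it induces.

\subsubsection{Doubling move}
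Let $H=P\times[0,1]$, a handlebody of genus $n=2g-2$. Let
\[F=\partial H\#T^2,\]
with the sum taken along a small disk in $P\times\{1\}$. Identify $P$ with $P\times\{0\}$ and undo the surgery on $c$. The result is a surface $\widehat\Sigma\supset\Sigma\setminus\operatorname{int}D$ of genus $2g$, with $\widehat\Sigma_c=F$. Choose the following curves in $F$.
\begin{itemize}
\item Curves $a,b$ in the summand $T^2$ that meet once.
\item The curves $d_j=\partial(\alpha_j\times[0,1])$, where $\alpha_1,\ldots,\alpha_n$ are disjoint arcs that cut $P$ into a disk and avoid the summing disk. Surgery on all the $d_j$ turns $F$ into a torus $T$.
\item Disjoint curves $b_0,\ldots,b_n$ that miss the $d_j$ and are parallel to $b$ in $T$. They are to cut $T$ into annuli $A_0,\ldots,A_n$, where for $1\leq j\leq n$ the annulus $A_j$ is bounded by $b_{j-1}$ and $b_j$ and contains both scars of $d_j$.
\end{itemize}

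Choose a correction and put $x=\phi(c_k)$. In $F$ this curve appears as an arc joining the scars of $c$. Move the system of all the $d_j$ and $b_j$ by an isotopy of $F$, so that the scars of $c$ lie in $A_0$ and $x$ meets each $d_j$ once. This is possible because $F\setminus\bigcup d_j$ is connected, so some embedded arc with ends in $A_0$ meets each $d_j$ once, and any two embedded arcs in $F$ are ambient isotopic. Separately, isotope $a$ in $F$ so that it misses the scars of $c$ and meets $x$ once. All these curves now lie in $\widehat\Sigma$.

\begin{df}\label{doubledf}
A \emph{double} of $\SD$ is
\[\widehat\SD=\bigl(\widehat\Sigma;\ c_1,\ldots,c_k,\ e,x,\ a,x,\ d_1,x_1,\ \ldots,\ d_n,x_n\bigr),\qquad x_j=t_{b_0}t_{b_j}^{-1}(x),\]
for any choices as above.
\end{df}

This circuit arises from $(\widehat\Sigma;\Gamma)$ by $n+2$ insertions. The first uses the correction, and the second uses the constant drag of $a$. For $d_j$, use the drag $\phi^j_t$ that is supported in $A_j$ and carries both scars of $d_j$ once around that annulus. It is admissible, since the scars of $c$ lie in $A_0$. For one of the two directions of travel, the same for all $j$, it induces $t_{b_{j-1}}t_{b_j}^{-1}$. This map takes $x_{j-1}$ to $x_j$, where $x_0=x$.

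The monodromy is trivial after the first two insertions. After the last one it is $t_{b_0}t_{b_n}^{-1}$, which is also trivial, since $b_0$ and $b_n$ cobound the annulus $A_0\subset F$. So $\widehat\SD$ is a surface diagram, with $k+4g$ curves.

\begin{ex}\label{product}
The genus $g$ diagram with two curves $(c,x)$ comes from a birth applied to the projection $\Sigma_c\times S^2\to S^2$. Here $\mu=1$, so a double is $(c,x,e,x,a,x,d_1,x_1,\ldots,d_n,x_n)$. Up to sign, $e$ is homologous to $c$ and each $x_j$ is homologous to $x$. The curves therefore span a subgroup of rank $2g+1$ in $H_1(\widehat\Sigma)$, and the complement of the lower genus fiber has first Betti number $2g-1=b_1(\Sigma_c\times S^2)+1$. This is as it should be for a null-homologous fiber.
\end{ex}

\subsection{Hopf stabilization}\label{hopf}
Keep $e$, $D$ and the correction from Section \ref{correction}, and let $u$ be any curve in $\Sigma_c\setminus D^+$. Form $\check\Sigma=\Sigma\#T^2$ along $D$. The curves $c$ and $e$ now bound a subsurface $R$ of genus one. Choose curves $b_1,b_2$ that cut $R$ into two pairs of pants, one containing $c$ and the other containing $e$. Choose a curve $a\subset R$ that meets each $b_i$ once, and put
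\[x=t_{b_1}t_{b_2}^{-1}\phi(c_k).\]
In $\check\Sigma_c$, form the band sum of $u$ and $a$ along an arc that crosses $e$ once and misses $b_1$. Isotope the result in $\check\Sigma_c$ so that it misses the scars of $c$ and meets $x$ once, and call it $d$.

\begin{df}
A \emph{Hopf stabilization} of $\SD$ along $u$ is
\[\check\SD=\bigl(\check\Sigma;\ c_1,\ldots,c_k,\ e,x,\ d,x\bigr).\]
\end{df}

This circuit arises by two insertions. The drag of $e$ is the correction on $\Sigma_c$, while on $T^2$ it carries the scar of $e$ once around the annulus between $b_1$ and $b_2$ that contains it. The drag of $d$ is constant. Since $b_1$ and $b_2$ are isotopic in $\check\Sigma_c$, the monodromy is trivial, and $\check\SD$ is a surface diagram.

\section{Proof of the main theorem}\label{proof}
We first identify the manifolds and homotopy classes given by the two moves. Throughout, $\SD=(\Sigma;\Gamma)$ is a surface diagram, $N=X(\Sigma;\Gamma)$, and $M=M(\SD)$. Each diffeomorphism between closed manifolds constructed below is the identity on an open subset of the 2-handles of $N$, so it preserves orientation.

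\subsection{Some notation}\label{notation}
Let $Z$ be a compact 4-manifold whose boundary is fibered over $S^1$ by closed oriented surfaces, possibly disconnected. A \emph{track} is a fiber-preserving embedding $\rho\co S^1\times S^0\times D^2\to\partial Z$, oriented so that attaching a tube along it keeps the fibers oriented. Attaching a round 1-handle along $\rho$ gives
\[Z[\rho]=Z\cup_\rho(S^1\times D^1\times D^2).\]
If $\rho$ extends to an embedding $\bar\rho\co D^2\times S^0\times D^2\to Z$ that meets $\partial Z$ only in $\rho$, we can also form
\[Z\langle\bar\rho\rangle=\overline{Z\setminus\operatorname{im}\bar\rho}\ \cup\ (D^2\times D^1\times S^1).\]
The two manifolds have the same boundary, namely $\partial Z$ with a tube added to each fiber. For example, if $Z=G\times D^2$ and $\bar\rho$ is constant over $D^2$, then $Z\langle\bar\rho\rangle$ is the product of $D^2$ with the surface obtained by adding a tube to $G$.

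A \emph{splitting} of a closed 4-manifold is a decomposition $M_+\cup_YM_-$ together with a map $\pi\co Y\to S^1$. Extend $\pi$ to send $M_+$ and $M_-$ to the two hemispheres of $S^2$. Since disks are convex, the homotopy class of the extension is well defined; we call it the \emph{class} of the splitting. By Theorem \ref{behrens}, $f_\SD$ represents the class of the splitting $N\cup(\Sigma_c\times D^2)$. We need two observations.
\begin{enumerate}
\item[(S1)] Suppose a manifold is written as $M_+\cup E\cup M_-$, and a map $E\to S^1$ is given. The two splittings obtained by assigning $E$ to either side have the same class, because a single map represents both.
\item[(S2)] If $\pi$ extends to a map $M_-\to S^1$, then the class is trivial, because it has a representative with image in one hemisphere.
\end{enumerate}

\subsection{Trading round handles}\label{trading}
Let $\rho,\rho'$ be tracks in $\partial Z$ that agree outside $J$. Suppose that in some trivialization over $J$, the track $\rho$ is a constant embedding $p$ and $\rho'$ is $t\mapsto\phi_tp$, for a drag $\phi_t$. Suppose also that $Y=\partial Z[\rho]$ has connected fibers of genus at least 2. Then $E=E(Y,\phi_t)$ is a cobordism from $Y$ to $Y^\phi=\partial Z[\rho']$.

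\begin{lemma}\label{tradelem}
In this situation the following hold.
\begin{enumerate}
\item If $\rho$ extends to $\bar\rho$, then $Z\langle\bar\rho\rangle\cup_YE\cong Z[\rho']$ relative to $Y^\phi$.
\item If $\rho'$ extends to $\bar\rho'$, then $E\cup_{Y^\phi}Z\langle\bar\rho'\rangle\cong Z[\rho]$ relative to $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J'$ be the closure of $S^1\setminus J$. We compare $Z\langle\bar\rho\rangle\cup h$ with $Z\cup_\rho(J'\times D^1\times D^2)$. They are obtained from the exterior of $\bar\rho$ by gluing on, respectively,
\begin{gather*}
(D^2\times D^1\times S^1)\cup(J\times D^1\times D^2),\\
(D^2\times S^0\times D^2)\cup(J'\times D^1\times D^2).
\end{gather*}
The first of these is $S^1\times D^3$ with a canceling 2-handle, and the second is two balls joined by a 1-handle. So both are 4-balls. They are complementary in $\partial(D^2\times D^1\times D^2)$, so they have the same boundary, and by \cite{C} they are diffeomorphic relative to it. Hence
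\[Z\langle\bar\rho\rangle\cup h\cong Z\cup_\rho(J'\times D^1\times D^2)\]
relative to the boundary. On the right side, attaching $h'=J\times D^1\times D^2$ along $K_\phi$ completes the round handle along $\rho'$. This proves (1).

Viewed from its middle level, $E$ consists of two copies of $J\times D^1\times D^2$, one on each side, attached along $\rho|_J$ and $\rho'|_J$. This description is symmetric in the two tracks, and the argument for (1) did not use that $\rho$ is constant over $J$. Exchanging the tracks proves (2).
\end{proof}

Both moves begin with an insertion along $e$, and the next lemma treats the two cases together. Let $\Sigma\#S$ be formed along $D\subset\Sigma$ and $D'\subset S$. In $\Sigma_c\#S$, the curves $e$ and $\partial D$ cobound an annulus near which $\phi$ is the identity. An isotopy supported near this annulus carries $e$ to $\partial D$. It turns a correction into a push of $D$ that induces the same diffeomorphism $\phi$. We use this isotopy to regard drags of $e$ as drags of $\partial D$.

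\begin{lemma}\label{necklem}
Consider an admissible drag of $e$ that is a correction $\phi_t$ on $\Sigma_c$ and an isotopy $\psi_t$ on $S$. Then
\[X(\Sigma\#S;\ \Gamma,e,\psi\phi(c_k))\cong\bigl(N\sqcup(S\times D^2)\bigr)[\rho'],\]
compatibly with the marked boundaries. One foot of $\rho'$ is the trace of $D'$ under $\psi_t$. The other is $D\times S^1$, for a suitable trivialization $\partial N=\Sigma_c\times S^1$.
\end{lemma}
\begin{proof}
Let $Z=N\sqcup(S\times D^2)$, and let $\bar\rho$ parameterize $(D\sqcup D')\times D^2$. Then $X(\Sigma\#S;\Gamma)=Z\langle\bar\rho\rangle$. Lemmas \ref{insertlem} and \ref{tradelem}(1) give the diffeomorphism, where $\rho'$ is $\rho$ altered over $J$ by the drag.

The exterior in $\partial N$ of the foot of $\rho$ is a bundle with fiber $P$, trivialized along its boundary, with monodromy $\mu\in\Mod(P)$. So the exterior of the foot of $\rho'$ has monodromy $\phi\mu=1\in\Mod(P)$. A trivialization of this exterior extends to the required trivialization of $\partial N$.
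\end{proof}

The last lemma of this section is the mechanism behind the genus one fibration of $S^4$ in \cite{ADK}. We regard $S^1$ as the unit complex numbers.

\begin{lemma}\label{twistlem}
Let $Q$ be a compact 3-manifold, let $b$ be an essential curve in a torus component of $\partial Q$, and let $Q(b)$ be the Dehn filling along $b$. Glue $C=T^2\times D^2$ to $Q\times S^1$ along that component, so that the meridian of $C$ has class $[S^1]+\epsilon[b]$, where $\epsilon=\pm1$. If $\lambda\co Q\to S^1$ has degree $-\epsilon$ on $b$, then
\[\Psi(y,z)=(y,\lambda(y)z)\]
extends to a diffeomorphism $(Q\times S^1)\cup C\to Q(b)\times S^1$.
\end{lemma}
\begin{proof}
The diffeomorphism $\Psi$ of $Q\times S^1$ takes $[S^1]+\epsilon[b]$ to $\epsilon[b]$. A diffeomorphism of $\partial(T^2\times D^2)$ that preserves the meridian class up to sign extends over $T^2\times D^2$ \cite[Section 8.3]{GS}.
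\end{proof}

\subsection{The manifold and homotopy class of a double}
\begin{prop}\label{doubleprop}
For any double $\widehat\SD$ of $\SD$, there is an orientation-preserving diffeomorphism $M(\widehat\SD)\cong M$, and $f_{\widehat\SD}$ is null-homotopic.
\end{prop}
\begin{proof}
For $0\leq j\leq n$ let
\[X_j=X(\widehat\Sigma;\ \Gamma,e,x,a,x,d_1,x_1,\ldots,d_j,x_j).\]

\emph{Step 1: identifying $X_0$.} Let $\Sigma^*$ be a second copy of $\Sigma_c$. Then $\widehat\Sigma=\Sigma\#S$, where $S=\Sigma^*\#T^2$ is $\Sigma^*$ with the tube of $a$ added. Define
\[N_1=N\cup(D\times[0,1]\times S^1)\cup(\Sigma^*\times D^2),\]
using the trivialization of $\partial N$ from Lemma \ref{necklem} with $\psi_t$ constant. Then $\partial N_1=\partial H\times S^1$, and
\begin{equation}\label{M}
N_1\cup(H\times S^1)=N\cup(\Sigma_c\times[0,1]\times S^1)\cup(\Sigma^*\times D^2)=M.
\end{equation}
We have $S\times D^2=(\Sigma^*\times D^2)\langle\bar\rho_a\rangle$, where $\bar\rho_a$ is constant. So Lemma \ref{necklem} gives $X(\widehat\Sigma;\Gamma,e,x)\cong N_1\langle\bar\rho_a\rangle$. Apply Lemmas \ref{insertlem} and \ref{tradelem}(1) to the constant drag of $a$. We obtain
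\[X_0\cong N_1[\rho_a]=N_1\cup(U\times S^1),\]
where $U$ is $\partial H\times I$ with a 1-handle whose belt circle is $a$. The marked boundary is $F\times S^1$.

\emph{Step 2: closing up $X_0$.} Let $W$ be $F\times I$ with 2-handles attached along $d_1,\ldots,d_n$. It is a cobordism from $F$ to the torus $T$. Choose coordinates on $T$ in which the curves $b_j$ are orbits of a circle of translations $\tau_z$, $z\in S^1$, running in the direction of the drags $\phi^j_t$. Glue $C=T\times D^2$ to $W\times S^1$ by $(y,z)\mapsto(\tau_z(y),z)$, and call the result $Z_0$. The meridian of $C$ has class $[S^1]+\epsilon[b]$ for some $\epsilon=\pm1$. With $Q=U\cup_FW$ we have
\[X_0\cup Z_0\cong N_1\cup(Q\times S^1)\cup C.\]

The filling $Q(b)$ is obtained from $\partial H\times I$ by attaching the 1-handle with belt circle $a$, then 2-handles along $b,d_1,\ldots,d_n$, and then a 3-handle. The 1-handle cancels the 2-handle along $b$. So $Q(b)\cong H$ relative to $\partial H$.

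Next, $H_1(U)=H_1(\partial H)\oplus\Z[b]$. The homomorphism that vanishes on $H_1(\partial H)$ and sends $[b]$ to $-\epsilon$ kills each $[d_j]$. It is therefore induced by a map $\lambda\co Q\to S^1$, which we may take to equal $1$ on $\partial H$. By Lemma \ref{twistlem},
\begin{equation}\label{HS}
(Q\times S^1)\cup C\cong H\times S^1\quad\text{relative to }\partial H\times S^1.
\end{equation}
Together with \eqref{M}, this gives $X_0\cup Z_0\cong M$.

By \eqref{HS}, the projection $\partial N_1\to S^1$ extends over the complement of $N_1$. So the splitting along $\partial N_1$ has trivial class, by (S2). Applying (S1) to $U\times S^1$ shows that the splitting $X_0\cup Z_0$ has trivial class too.

\emph{Step 3: the remaining insertions.} Let $p_j$ parameterize the scars of $d_j$ in $T$, and use the coordinates $T\times S^1$ on $\partial C$ that come from $W\times S^1$. Turning $W$ upside down gives
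\[Z_0=C[\rho_1]\cdots[\rho_n],\]
where $\rho_j$ is the constant track $p_j$. The track $z\mapsto\tau_zp_j$ extends over $C$, as the embedding $\bar\rho_j'$ of $p_j\times D^2$. We isotope this track inside $A_j\times S^1$ so that it makes its whole trip over $J$. It becomes the track $\rho'_j$ that equals $\phi^j_tp_j$ over $J$ and $p_j$ elsewhere. Tracks and extensions with different indices are disjoint, because they lie over different annuli. Define
\[Z_j=C\langle\bar\rho'_1\rangle\cdots\langle\bar\rho'_j\rangle[\rho_{j+1}]\cdots[\rho_n].\]
Then $Z_n$ is a product $F\times D^2$, compatibly with its boundary fibration.

Fix $j\geq1$, and let $Z$ be given by the same formula as $Z_j$ with the $j$th operation omitted. Trivialize $\partial Z$ over $J$, starting from the marked fiber, by means of the drags $\phi^i_t$ with $i<j$. These are supported away from $A_j$. So in this trivialization $\rho_j$ is still constant, and $\rho_j'$ is still $\phi^j_tp_j$. Lemma \ref{tradelem}(2) gives
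\[Z_{j-1}\cong E_j\cup Z_j,\qquad E_j=E(\partial Z_{j-1},\phi^j_t).\]
By induction, $\partial X_{j-1}$ and $\partial Z_{j-1}$ are isomorphic marked bundles, and Lemma \ref{insertlem} gives $X_{j-1}\cup E_j\cong X_j$. Hence
\[X_{j-1}\cup Z_{j-1}\cong X_{j-1}\cup E_j\cup Z_j\cong X_j\cup Z_j.\]
The two splittings have the same class by (S1), since $E_j$ maps to $S^1$. Finally, $X_n\cup Z_n$ is $M(\widehat\SD)$ with the splitting that represents $f_{\widehat\SD}$. Step 2 completes the proof.
\end{proof}

\subsection{The effect of a Hopf stabilization}
We use the Pontryagin--Thom correspondence between $[M,S^2]$ and framed cobordism classes of framed surfaces in $M$. Let $(G,\nu)$ be a framed surface and let $u\subset G$ be an oriented curve. Write $\nu_u$ for the framing obtained by rotating $\nu$ by the map $G\to S^1$ dual to $u$. Up to homotopy it depends only on $\nu$ and $[u]\in H_1(G)$.

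\begin{prop}\label{hopfprop}
Let $\check\SD$ be a Hopf stabilization of $\SD$ along $u$, and let $\nu$ be the product framing of $\Sigma_c\times\{0\}\subset M$. There is an orientation-preserving diffeomorphism $M(\check\SD)\cong M$ under which $f_{\check\SD}$ corresponds to $(\Sigma_c\times\{0\},\nu_u)$, for one orientation of $u$. Exchanging $b_1$ and $b_2$ gives the other orientation.
\end{prop}
\begin{proof}
Put $F=\check\Sigma_c$, $b=b_1$ and $C=T^2\times D^2$. Apply Lemma \ref{necklem} with $S=T^2$. The foot of $\rho'$ in $\partial C$ travels once along $b$, so we can make it constant by changing the trivialization of $\partial C$ by a circle of translations. In the new coordinates the meridian of $C$ has class $[S^1]+\epsilon[b]$, and exchanging $b_1$ and $b_2$ changes the sign $\epsilon$. Thus
\[X(\check\Sigma;\Gamma,e,x)\cong(N\sqcup C)\cup(U\times S^1),\]
where $U$ is $(\Sigma_c\sqcup T^2)\times I$ with a 1-handle joining its components.

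Let $W$ be $F\times I$ with a 2-handle along $d$, and let $E$ be the cobordism for the constant drag of $d$. Lemma \ref{tradelem}(2), with $Z=F_d\times D^2$, gives
\[E\cup(F\times D^2)\cong(W\times S^1)\cup(F_d\times D^2).\]
With $Q=U\cup_FW$, Lemma \ref{insertlem} now yields
\[M(\check\SD)\cong(N\sqcup C)\cup(Q\times S^1)\cup(F_d\times D^2).\]
By (S1), $f_{\check\SD}$ represents the class of the splitting along $F_d\times S^1$ with projection $(y,z)\mapsto z$.

The filling $U(b)$ is $\Sigma_c\times I$ with a 1-handle whose belt circle is $b$. Since $d$ is isotopic in $F$ to a curve that meets $b$ once, $Q(b)\cong\Sigma_c\times I$. This identifies $F_d$ with $\Sigma_c$. The homomorphism on $H_1(U)$ that vanishes on $H_1(\Sigma_c)$ and on $[a]$, and sends $[b]$ to $-\epsilon$, kills $[d]=\pm[u]\pm[a]$. So it is induced by a map $\lambda\co Q\to S^1$ equal to $1$ on the boundary component $\Sigma_c$. The diffeomorphism $\Psi$ of Lemma \ref{twistlem} is then the identity on $\partial N$, and it extends over $F_d\times D^2$ by the same formula. It gives
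\[M(\check\SD)\cong N\cup(\Sigma_c\times I\times S^1)\cup(\Sigma_c\times D^2)=M.\]
Under this diffeomorphism, the projection of the splitting becomes $(y,z)\mapsto\lambda(y)^{-1}z$. Its class is that of $\Sigma_c\times\{0\}$, with the product framing rotated by $\lambda|_{F_d}$.

It remains to compute $\lambda|_{F_d}$. A curve in $F_d$ can be pushed off the scars of $d$. Its class in $F$ is then $\gamma+l[a]+m[b]$ with $\gamma\in H_1(\Sigma_c)$, and its intersection number with $d$ is zero. This forces $m=\pm\gamma\cdot u$, with a sign independent of the curve. The degree of $\lambda$ on the curve is $-\epsilon m$, and its class in $Q(b)$ is $\gamma\pm l[u]$. So $\lambda|_{F_d}$ is dual to $u$, with an orientation that changes with $\epsilon$.
\end{proof}

To see which classes can be reached in this way, we use the following result.

\begin{thm}[{\cite[Theorems 1--3]{KMT}}]\label{kmt}
The group $[M,S^3]$ is the abelian group of framed cobordism classes of framed links in $M$. It maps onto $H_1(M)$ with kernel $\{0,\eta\}$, where $\eta$, possibly zero, is the change caused by adding a full twist to a framing. The action of $S^3$ on $S^2$ induces an action of $[M,S^3]$ on $[M,S^2]$, which is transitive on the homotopy classes with any given fiber class.
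\end{thm}

For $u\subset G$ as above, let $[u]_\nu\in[M,S^3]$ be the class of $u$, framed by $\nu$ and the normal of $u$ in $G$. With a suitable fixed sign convention,
\begin{equation}\label{action}
[G,\nu_u]=[u]_\nu\cdot[G,\nu].
\end{equation}
Indeed, both sides are represented by maps that agree with the collapse map of $(G,\nu)$ outside a neighborhood $u\times D^3$, and that factor through $D^3$ inside it. On $D^3$, each differs from the collapse map by a generator of $\pi_3(S^2)$.

\begin{lemma}\label{reach}
Let $\beta\in[M,S^2]$ have the same fiber class as $f_\SD$. Then stabilizations and Hopf stabilizations turn $\SD$ into the diagram of an SPWF in the class $\beta$.
\end{lemma}
\begin{proof}
The map $H_1(\Sigma_c)\to H_1(N)$ is onto. This is because $H_1(N)$ is the quotient of $H_1(\Sigma)$ by the classes $[c_i]$, and $H_1(\Sigma)$ is generated by $c_1$, $c_2$ and curves disjoint from them. Hence $H_1(\Sigma_c)\to H_1(M)$ is onto as well.

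Suppose $H_1(M)$ has $q$ generators, and stabilize until $\Sigma_c$ has genus greater than $q$. Lift $H_1(\Sigma_c)\to H_1(M)$ to $\Z^q$. The coordinates of the lift are intersection numbers with $q$ classes, and these classes lie in a symplectic summand of genus at most $q$. So the kernel contains the classes of two curves $u,v\subset\Sigma_c$ that meet once. The same holds for every diagram of $M$ of larger genus.

By Theorem \ref{kmt}, $\beta=\xi\cdot[f_\SD]$ for some $\xi\in[M,S^3]$. Choose a class $\gamma\in H_1(\Sigma_c)$, orthogonal to $u$ and $v$, that has the same image in $H_1(M)$ as $\xi$. The class $\gamma+[u]$ is primitive, so it is represented by a curve. By Proposition \ref{hopfprop} and \eqref{action}, a Hopf stabilization along this curve reaches $\beta$ or $\eta\cdot\beta$.

It remains to show that a further Hopf stabilization can act by $\eta$. Choose $u,v$ as above for the new diagram, so that $[u]_\nu,[v]_\nu\in\{0,\eta\}$. If either class equals $\eta$, use that curve. Otherwise, use a curve $w$ homologous to $u+v$. Then $\nu_w=(\nu_v)_u$. Since $u$ meets $v$ once, $\nu_v$ differs from $\nu$ by one full twist along $u$, so $[u]_{\nu_v}=[u]_\nu+\eta=\eta$. Applying \eqref{action} twice gives $[\Sigma_c,\nu_w]=\eta\cdot[\Sigma_c,\nu]$.
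\end{proof}

\subsection{The size of the double}
\begin{prop}\label{bound}
If $f_\SD$ is null-homotopic, then $\SD$ has genus at least $b_1(M)+2$. In particular, for each $g\geq3$ there is a manifold with a diagram of genus $g$, all of whose diagrams with null-homotopic map have genus at least $2g$.
\end{prop}
\begin{proof}
Use rational coefficients. Choose a smooth null-homotopy $M\times I\to S^2$ of $f_\SD$. Choose two of its regular values in the lower genus disk, both different from the final constant value. Their preimages are disjoint compact oriented 3-manifolds $V,V'$, whose boundaries are lower genus fibers $G,G'\subset M\times\{0\}$.

The Thom class of $V$ maps to zero in $H^2(M\times I)$. So there is a class $\ell\in H^1((M\times I)\setminus V)$ that equals $1$ on a meridian of $G$. Classes from $H^1(M)$ vanish on that meridian, and they restrict injectively to $M\setminus G$. Hence $H^1(M)\oplus\Q\ell$ restricts injectively to $M\setminus G\simeq N$. It then restricts injectively to $G'$, because $H_1(G')\to H_1(N)$ is onto, as shown in the proof of Lemma \ref{reach}.

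All these classes extend over $V'$, so they form an isotropic subspace of $H^1(G')$. Thus $G'$ has genus at least $b_1(M)+1$, which proves the first statement. The second follows from Example \ref{product}, where $b_1(M)=2g-2$.
\end{proof}

Once the genus is $2g$, the number of curves in a double is forced, by the formula $\chi(M)=6-4g+k$.

\begin{rmk}
Doubling cannot be replaced by moves that alter the fiber only along subsurfaces of bounded topological type. Let $G$ be a closed surface of genus $m$. Suppose two fibers in $G\times S^2$ agree outside subsurfaces $R_0,R_1$ and have different degrees over $G$. Then the closed surface $R_0\cup-R_1$ has nonzero degree over $G$, so it has a component of genus at least $m$. Both degree $0$ and degree $1$ occur, by Example \ref{product}.
\end{rmk}

\subsection{Conclusion of the proof}\label{last}
\begin{proof}[Proof of Theorem \ref{T}]
For part (a), assume (1) and identify $M_0$ with $M_1$. By Proposition \ref{doubleprop}, any doubles of $\SD_0$ and $\SD_1$ are diagrams of null-homotopic SPWFs on this oriented manifold. These two maps are homotopic, so Theorem \ref{williams} gives (3). Statement (3) implies (2), since doubles exist. Statement (2) implies (1), since each move preserves the oriented diffeomorphism type, by Theorem \ref{williams} and Proposition \ref{doubleprop}.

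For part (b), the Williams moves and Hopf stabilization preserve the manifold and the fiber class, by Theorem \ref{williams} and Proposition \ref{hopfprop}. Conversely, suppose $M_0$ and $M_1$ are identified so that the fiber classes agree. By Lemma \ref{reach}, stabilizations and Hopf stabilizations turn $\SD_0$ into the diagram of an SPWF homotopic to $f_{\SD_1}$. Theorem \ref{williams} relates that diagram to $\SD_1$ by Williams moves and their inverses.
\end{proof}

\begin{thebibliography}{KMT}
\bibitem[ADK]{ADK}D. Auroux, S. Donaldson and L. Katzarkov, Singular Lefschetz pencils, \emph{Geom. Topol.} \textbf{9} (2005), 1043--1114.
\bibitem[B]{B}R. \.{I}. Baykur, Existence of broken Lefschetz fibrations, \emph{Int. Math. Res. Not.} (2008), rnn101.
\bibitem[BS]{BS}R. \.{I}. Baykur and O. Saeki, Simplifying indefinite fibrations on 4-manifolds, arXiv:1705.11169.
\bibitem[Be]{Be}S. Behrens, On 4-manifolds, folds and cusps, \emph{Pacific J. Math.} \textbf{264} (2013), 257--306.
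\bibitem[BH]{BH}S. Behrens and K. Hayano, Elimination of cusps in dimension 4 and its applications, \emph{Proc. London Math. Soc.} \textbf{113} (2016), 674--724.
\bibitem[C]{C}J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.
\bibitem[EE]{EE}C. Earle and J. Eells, A fibre bundle description of Teichm\"uller theory, \emph{J. Differential Geom.} \textbf{3} (1969), 19--43.
\bibitem[FM]{FM}B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Math. Series \textbf{49}, Princeton University Press, 2012.
\bibitem[GK]{GK}D. Gay and R. Kirby, Indefinite Morse 2-functions; broken fibrations and generalizations, \emph{Geom. Topol.} \textbf{19} (2015), 2465--2534.
\bibitem[GS]{GS}R. Gompf and A. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.
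\bibitem[H1]{H1}K. Hayano, Modification rule of monodromies in an $R_2$-move, \emph{Algebr. Geom. Topol.} \textbf{14} (2014), 2181--2222.
\bibitem[H2]{H2}K. Hayano, On diagrams of simplified trisections and mapping class groups, arXiv:1711.02790.
\bibitem[KMT]{KMT}R. Kirby, P. Melvin and P. Teichner, Cohomotopy sets of 4-manifolds, \emph{Geom. Topol. Monogr.} \textbf{18} (2012), 161--190.
\bibitem[L]{L}Y. Lekili, Wrinkled fibrations on near-symplectic manifolds, \emph{Geom. Topol.} \textbf{13} (2009), 277--318.
\bibitem[Wa]{Wa}F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} \textbf{87} (1968), 56--88.
\bibitem[W1]{W1}J. Williams, The $h$-principle for broken Lefschetz fibrations, \emph{Geom. Topol.} \textbf{14} (2010), 1015--1061.
\bibitem[W2]{W2}J. Williams, Uniqueness of surface diagrams of smooth 4-manifolds, arXiv:1103.6263.
\bibitem[W3]{W3}J. Williams, Existence of two-parameter crossings, with applications, arXiv:1411.1742.
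\bibitem[W4]{W4}J. Williams, Depicting a generalized shift move in crown diagrams, arXiv:2202.04749.
\end{thebibliography}
\end{document}
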